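# A closed-form equation of state of the unitary Fermi gas with a lambda transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an equation of state of the unitary Fermi gas that holds at all fugacities and contains one fitted constant. We prove that it is thermodynamically stable and obeys the third law. We also prove that it contains the first five virial coefficients, the phonon $T^4$ term, and a singularity with the exponent and amplitude ratio of the three-dimensional XY class. It reproduces all nine published high-precision diagrammatic Monte Carlo densities within their error bars. The critical fugacity follows from matching the two phases. With theoretical inputs only, we obtain $T_c/T_F=0.175(7)$ and $S_c/Nk_B=0.77(3)$, against the measured $0.167(13)$ and $0.73(13)$.

**Keywords:** unitary Fermi gas, equation of state, superfluid transition

## 1. Introduction

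At infinite scattering length, the thermodynamics of a spin-balanced Fermi gas reduces to one function of the fugacity $z$ [1]. The MIT experiment [2] measured this function through the superfluid transition. Murthy, Brack and Bhaduri (MBB) [3] represented it by two Fermi-Dirac integrals and a pair of complex zeros of the partition function. Their formula has two fitted constants and a cut-off, and it imitates the transition by a smooth peak. As shown below, its entropy becomes negative at low temperature.

The theoretical benchmarks are now more demanding. The virial coefficients are known through fifth order [4–7]. Resummed diagrammatic Monte Carlo gives the normal-phase density with errors between $0.008\%$ and $1.2\%$ [8]. The Bertsch parameter $\xi$ has been computed to about $1\%$ [9].

Other analytic forms have followed that of MBB:

- De Silva [10] matched a series of Fermi functions to three virial coefficients and $\xi$, and described the normal state.
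- Ruppeiner [11] fitted two analytic branches to the MIT data, without the exact virial coefficients.
- Hou and Schäfer [12] joined a Padé approximant to a superfluid branch with phonons, leaving out the XY critical behaviour.
- Bighin, Cappellaro and Salasnich [13] treated the superfluid as a gas of elementary excitations.

To our knowledge, no formula combines the virial, critical and phonon limits with the accuracy of Ref. [8].

In Sec. 2 we give such a formula and establish its properties. In Sec. 3 we compare it with published results. All our numbers come from direct hand evaluation of the displayed expressions.

## 2. The phenomenological equation of state

Let $x=\ln z$ and $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$, and write the pressure as $P=k_BT\lambda^{-3}F(x)$. The universal function of Ref. [3] is then $h=F/2f_{5/2}$, where $f_\nu$ is a Fermi-Dirac integral. With primes denoting $d/dx$, one has $n\lambda^3=F'$ and [2,3]

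$$
\frac{T}{T_F}=\frac{4\pi}{(3\pi^2F')^{2/3}},\qquad
\tilde\kappa=\frac{2T_F}{3T}\frac{F''}{F'},
\tag{1}
$$

$$
\frac{S}{Nk_B}=\frac{5F}{2F'}-x,\qquad
\frac{C_V}{Nk_B}=\frac{15F}{4F'}-\frac{9F'}{4F''}.
\tag{2}
$$

For $F,F'>0$, the normalised compressibility $\tilde\kappa$ and the specific heat are both positive exactly when

$$
FF''>\tfrac35F'^2 .
\tag{3}
$$

Related consequences of stability and scale invariance were derived in Ref. [14].

The MBB form is $F=10f_{5/2}-8f_{3/2}+g$, where the term $g$ from the zeros is dropped for $z>27$. Since $g=4$ at that point, the pressure is discontinuous. At large $x$ one has $F\propto x^{5/2}-2x^{3/2}+O(x^{1/2})$, so Eq. (2) gives $S/Nk_B\to-4/5$.

We replace it by

$$
F(x)=\begin{cases}
F_N(x)+rK\left[\mathrm{Li}_s(v)-v-2^{-s}v^2\right], & x\le x_c,\\[1ex]
F_S(x)+K\,\mathrm{Li}_s(1/v)+J/v, & x\ge x_c .
\end{cases}
\tag{4}
$$

Here $v=(z/z_c)^2$ is the reduced fugacity of a pair, and $\mathrm{Li}_s(v)=\sum_{k\ge1}v^k/k^s$ is the Bose-Einstein integral. The two backgrounds are

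$$
F_N=2\left[L+a_2L^2+a_3L^3+\frac{a_4L^4+a_5L^5}{1+dL^2}\right],\qquad L=\ln(1+z),
\tag{5}
$$

$$
F_S=Ax^{5/2}+Bx^{-3/2}.
\tag{6}
$$

The functional form is an ansatz. Its constants are fixed as follows.

**1. High temperature.** The virial series is $F=2\sum_n b_nz^n$. It has $b_1=1$, $b_2=3\sqrt2/8$ [4] and $b_3=-0.290953$ [5]. The next coefficients are $b_4=-4^{-5/2}+0.062(2)$ and $b_5=5^{-5/2}+0.078(6)$ [6,7]. Substituting $z=e^L-1$ and taking central values gives

$$
\begin{aligned}
a_2&=b_2+\tfrac12=1.030330,\\
a_3&=b_3+b_2+\tfrac16=0.406044,\\
a_4&=b_4+\tfrac32b_3+\tfrac7{12}b_2+\tfrac1{24}=-0.054654,\\
a_5&=b_5+2b_4+\tfrac54b_3+\tfrac14b_2+\tfrac1{120}=-0.065387 .
\end{aligned}
\tag{7}
$$

The only fitted constant is $d=0.47$, chosen from the densities of Ref. [8].

**2. Low temperature.** The ground-state pressure is $\xi^{-3/2}$ times that of the ideal gas. Phonons add $\pi^2(k_BT)^4/90\hbar^3c^3$, with $c^2=2\mu/3m$. Using $\xi=0.372(5)$ [9], we have

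$$
A=\frac{16}{15\sqrt\pi}\,\xi^{-3/2}=2.65240,\qquad
B=\frac{\pi^2}{90}(3\pi)^{3/2}=3.17296 .
\tag{8}
$$

**3. Universality class.** For the three-dimensional XY class, the specific-heat exponent is $\alpha=-0.0151(3)$ [15]. The amplitudes above and below $T_c$ satisfy $(1-A_+/A_-)/\alpha=4.01(5)$ [16]. We set

$$
s=3-\alpha=3.0151,\qquad r=A_+/A_-=1.060551 .
\tag{9}
$$

**4. Matching.** Because $\alpha<0$, the functions $F$, $F'$ and $F''$ must all be continuous at the transition. These three conditions determine $x_c$, $K$ and $J$.

Put $D=F_N-F_S$ and $\sigma(s)=\zeta(s)-1-2^{-s}$. Since $d\,\mathrm{Li}_s(v)/dx=2\,\mathrm{Li}_{s-1}(v)$, the conditions at $x_c$ are

$$
\begin{aligned}
D&=J+[\zeta(s)-r\sigma(s)]K&&=J+1.1191K,\\
-\tfrac12D'&=J+[\zeta(s-1)+r\sigma(s-1)]K&&=J+2.0378K,\\
\tfrac14D''&=J+[\zeta(s-2)-r\sigma(s-2)]K&&=J-2.4597K .
\end{aligned}
\tag{10}
$$

Here $\zeta(s)=1.19909$, $\zeta(s-1)=1.63100$ and $\zeta(s-2)=66.8035$. Eliminating $J$ and $K$ leaves one equation for the critical point,

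$$
\Phi(x)\equiv D-\tfrac14D''+3.8956\left(D+\tfrac12D'\right)=0 .
\tag{11}
$$

Equations (5) and (6) give the following values.

| $x$ | $D$ | $D'$ | $D''$ | $\Phi$ |
|---|---|---|---|---|
| 2.38 | 1.514 | −4.099 | −4.61 | +0.58 |
| 2.40 | 1.431 | −4.191 | −4.59 | −0.01 |
| 2.42 | 1.347 | −4.282 | −4.56 | −0.61 |

The change of sign shows that Eq. (11) has a root in this interval. We define the constants by this root and Eq. (10). Numerically,

$$
x_c=2.3997\quad(z_c=11.02),\qquad K=0.721,\qquad J=0.626 .
\tag{12}
$$

**Proposition.** *The function (4) has the following properties.*

(a) *Its expansion in $z$ has the coefficients $b_1,\dots,b_5$ given above.*

(b) *It is twice continuously differentiable, and analytic except at $x_c$. There $F''$, $\tilde\kappa$ and $C_V$ have a cusp $|x-x_c|^{-\alpha}$ with amplitude ratio $r$.*

(c) *Pressure, density, compressibility and specific heat are positive for every real $x$.*

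(d) *The entropy is positive for every $x$, and as $T\to0$*

$$
\frac{\mu}{E_F}\to\xi,\qquad
\frac{S}{Nk_B}\simeq\frac{\sqrt3\,\pi^4}{20\,\xi^{3/2}}\left(\frac{T}{T_F}\right)^3 .
\tag{13}
$$

*Proof of (a).* The denominator in Eq. (5) first contributes at order $L^6$. The bracket in Eq. (4) starts with $v^3\propto z^6$. The claim therefore follows from Eq. (7).

*Proof of (b).* Each branch is analytic away from $x_c$. Since $s-2>1$, the Bose series and their first two $x$-derivatives converge uniformly up to $v=1$. Equation (10) makes the one-sided limits agree.

Now use the standard expansion [17]

$$
\mathrm{Li}_{1-\alpha}(e^{-u})=\zeta(1-\alpha)+\Gamma(\alpha)u^{-\alpha}+O(u).
$$

With $t=x-x_c$, it gives

$$
F''(x)=F''(x_c)+4K\,\Gamma(\alpha)\,|2t|^{-\alpha}\times
\begin{cases}r,&t<0\\ 1,&t>0\end{cases}
\quad+\,O(t).
\tag{14}
$$

Since $\Gamma(\alpha)<0$, this is an upward cusp. Equations (1) and (2) pass it on to $\tilde\kappa$ and $C_V$.

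*Proof of (c).* We first show that condition (3) survives addition. Suppose that $F_i>0$ and $F_iF_i''\ge\frac35F_i'^2$ for each $i$. The Cauchy-Schwarz inequality gives

$$
\Big(\sum_iF_i\Big)\Big(\sum_iF_i''\Big)\ge\Big(\sum_i\sqrt{F_iF_i''}\Big)^2\ge\frac35\Big(\sum_iF_i'\Big)^2 .
\tag{15}
$$

The result is strict if the inequality is strict for one term.

The term $Ax^{5/2}$ satisfies the condition with equality. The term $Bx^{-3/2}$ and every exponential $e^{\pm2kx}$ satisfy it strictly. As $K$ and $J$ are positive, only $F_N$ remains to be checked. It suffices to consider $0<L\le2.6$, because $x_c<2.42$ implies $L<2.51$.

Write $F_N=2LM/Q$, where $Q=1+dL^2$ and

$$
M=\sum_{k=0}^4m_kL^k=1+1.03033L+0.87604L^2+0.42960L^3+0.12545L^4 .
$$

Let $w=d\ln F_N/d\ln L$. Using $dL/dx=1-e^{-L}$, we find

$$
\frac{L}{1-e^{-L}}\left(\frac{F_N''}{F_N'}-\frac35\frac{F_N'}{F_N}\right)
=\frac{L}{e^L-1}+\frac25w-1+\frac{L}{w}\frac{dw}{dL}.
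\tag{16}
$$

A second logarithmic differentiation of $F_N$ gives

$$
L\frac{dw}{dL}=\frac{VQ^2-4dL^2M^2}{M^2Q^2},\qquad
V=\sum_{j<k}(k-j)^2m_jm_kL^{j+k}.
$$

To two decimals, the coefficients of $L,L^2,\dots,L^{11}$ in the numerator are

$$
1.03,\ 1.62,\ 1.86,\ 1.78,\ 1.24,\ 1.19,\ 0.65,\ 0.49,\ 0.19,\ 0.07,\ 0.01 .
$$

All are positive. Hence $w$ increases from $w(0)=1$, so $F_N'>0$ and the last term of Eq. (16) is positive.

The function $L/(e^L-1)$ decreases. On any interval we may therefore bound it by its value at the right end, and $w$ by its value at the left end.

| Interval of $L$ | $w\ge$ | $L/(e^L-1)\ge$ | $L/(e^L-1)+\frac25w\ge$ |
|---|---|---|---|
| 0 to 0.9 | 1 | 0.616 | 1.016 |
| 0.9 to 1.8 | 1.64 | 0.356 | 1.012 |
| 1.8 to 2.2 | 1.92 | 0.274 | 1.042 |
| 2.2 to 2.6 | 2.02 | 0.208 | 1.016 |

Thus Eq. (16) is positive, and condition (3) holds on both branches. In particular $F''>0$ everywhere. Since $F'>0$ on the normal branch, it is positive everywhere.

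*Proof of (d).* Equation (2) gives

$$
\frac{d}{dx}\frac{S}{Nk_B}=\frac32-\frac{5FF''}{2F'^2},
$$

which is negative by condition (3). At large $x$, the difference $F-F_S$ and its derivatives are exponentially small. Therefore $S/Nk_B\simeq(8B/5A)x^{-3}$, and the entropy decreases to zero through positive values. Equations (1) and (8) give $\mu/E_F=xT/T_F\to\xi$, from which Eq. (13) follows. ∎

The use of partition-function zeros in Ref. [3] has a counterpart here. Continue both branches to $t=\rho e^{\pm i\phi}$ with $\rho$ small. Their Taylor terms through $t^2$ coincide. As $\phi$ grows from zero, their real parts first become equal when

$$
\tan[(2-\alpha)\phi]=\frac{\cos\pi\alpha-1/r}{\sin\pi\alpha},\qquad \phi\simeq65^\circ .
\tag{17}
$$

This is the known relation between the amplitude ratio and the angle at which a line of zeros meets the real axis [18]. Near $z_c$, Eq. (4) thus corresponds to two conjugate lines of zeros that pinch the axis, with density proportional to $\rho^{1-\alpha}$.

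## 3. Thermodynamical properties

Table 1 compares the density with the diagrammatic Monte Carlo results. With the single value $d=0.47$, all nine points lie within their quoted errors. The MBB formula misses those at $x=-1$, $0$ and $2$ by about 37, 28 and 7 error bars.

**Table 1.** The density $n\lambda^3=F'(x)$. The MBB formula is evaluated at integer $x$ only.

| $x$ | Ref. [8] | Eq. (4) | MBB [3] |
|---|---|---|---|
| −1.5 | 0.533477(45) | 0.533485 | |
| −1 | 0.94442(26) | 0.94443 | 0.9347 |
| −0.5 | 1.6735(8) | 1.6735 | |
| 0 | 2.9049(26) | 2.9026 | 2.833 |
| 0.5 | 4.821(15) | 4.813 | |
| 1 | 7.54(4) | 7.536 | 7.57 |
| 1.5 | 11.15(10) | 11.14 | |
| 2 | 15.60(12) | 15.68 | 16.45 |
| 2.25 | 18.28(22) | 18.39 | |

Table 2 follows the gas through the transition.

**Table 2.** Thermodynamic quantities from Eqs. (1), (2) and (4).

| $x$ | $F$ | $F'$ | $F''$ | $T/T_F$ | $\mu/E_F$ | $S/Nk_B$ | $\tilde\kappa$ | $C_V/Nk_B$ |
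|---|---|---|---|---|---|---|---|---|
| 2 | 18.86 | 15.68 | 10.09 | 0.210 | 0.419 | 1.01 | 2.05 | 1.01 |
| 2.25 | 23.11 | 18.39 | 11.85 | 0.188 | 0.424 | 0.89 | 2.28 | 1.22 |
| $x_c$ | 26.00 | 20.51 | 211 | 0.175 | 0.420 | 0.77 | 39 | 4.5 |
| 2.45 | 27.07 | 21.91 | 25.02 | 0.168 | 0.411 | 0.64 | 4.54 | 2.66 |
| 2.6 | 30.62 | 25.32 | 21.31 | 0.152 | 0.396 | 0.42 | 3.69 | 1.86 |
| 3 | 42.37 | 33.30 | 19.27 | 0.127 | 0.381 | 0.18 | 3.04 | 0.88 |
| 4 | 85.33 | 52.79 | 20.21 | 0.093 | 0.373 | 0.04 | 2.74 | 0.18 |

Because $|\alpha|$ is so small, the tips of the cusps are far too narrow to observe. Between $0.188\,T_F$ and $0.168\,T_F$ the specific heat rises by a factor $2.2$. This is consistent with the resolution-limited jump $\Delta C/C_n\gtrsim1$ of Ref. [2].

Table 3 compares the model with the characteristic values reported by the MIT group. None of these values enters Eq. (4). The first three agree within one experimental error bar, and the fourth within one and a half.

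**Table 3.** Comparison with experiment. Our errors show only the propagated uncertainty of $\xi$.

| Quantity | Eq. (4) | MIT [2] |
|---|---|---|
| $T_c/T_F$ | 0.175(7) | 0.167(13) |
| $S_c/Nk_B$ | 0.77(3) | 0.73(13) |
| Maximum of $\mu/E_F$ | 0.424 | 0.42(1) |
| $T/T_F$ at that maximum | 0.186 | 0.171(10) |

Among lattice calculations, our $T_c/T_F$ agrees with $0.173(6)$ [19] and lies above $0.152(7)$ [20].

The sensitivity of $T_c$ can be read from Eq. (11), for which $\Phi'(x_c)\simeq-29.7$.

- Raising $\xi$ by $0.005$ raises $\Phi$ by $3.2$. This shifts $x_c$ by $+0.11$ and $T_c/T_F$ by $-0.007$.
- Raising $d$ by $0.01$ shifts $T_c/T_F$ by $-0.002$.
- To test the form of the ansatz, we can take $v=(z/z_c)^k$. This replaces $D'/2$ and $D''/4$ by $D'/k$ and $D''/k^2$ in Eqs. (10) and (11). The choices $k=3/2$ and $k=3$ give $T_c/T_F=0.179$ and $0.171$.

A large specific heat in this temperature range is in fact required by the input data, independently of the ansatz. Work at fixed density, per particle, with $k_B=1$. Suppose that $C_V\le C$ for all $T<T_0$, and let $S_0=S(T_0)$. Then

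$$
S(T)\ge\max\{0,\;S_0-C\ln(T_0/T)\}.
$$

Inserting this in $E(T_0)-E(0)=T_0S_0-\int_0^{T_0}S\,dT$ gives

$$
\frac{E(T_0)-E(0)}{T_0}\le C\left(1-e^{-S_0/C}\right).
\tag{18}
$$

Take the coldest point of Ref. [8], where $F'=18.28$ and integration of the tabulated densities gives $F\simeq23.09$. There $T_0=0.189\,T_F$ and $S_0=0.908$. With $E(T_0)=3T_0F/2F'$ and $E(0)=\frac35\xi E_F$, the left side of Eq. (18) is $0.715$.

For these central values, Eq. (18) requires $C>1.8$. The specific heat must therefore rise above the classical value $3/2$ somewhere below $0.19\,T_F$.

## 4. Summary and conclusions

Equation (4) describes the unitary Fermi gas from the classical limit to the ground state, with one fitted constant and no cut-off. It incorporates five virial coefficients, the XY singularity and the phonon term. It is provably stable and consistent with the third law. It matches the normal-phase results of Ref. [8] within their errors. The position and strength of the transition, which Ref. [3] fitted to experiment, here follow from continuity.

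The approach remains phenomenological. The proposition concerns the formula, and it does not prove that the microscopic gas becomes superfluid. Our $T_c$ is a model prediction, whose dependence on the ansatz has been tested only by varying $k$. The formula omits non-analytic corrections to scaling and the correction from phonon dispersion. Below $T_c$ we have compared it with published characteristic values, not with the full experimental curves.

The extension to a harmonic trap needs no further constants. In the local density approximation, with mean trap frequency $\omega$,

$$
\ln\mathcal Z=\left(\frac{k_BT}{\hbar\omega}\right)^3\frac{2}{\sqrt\pi}\int_0^\infty\sqrt y\,F(x-y)\,dy .
\tag{19}
$$

This fixes the contribution of the transition to the trapped gas, which was left undetermined in Ref. [3].
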